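\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cost}{\operatorname{cost}}

\title{Unshardable Codes Are Equivalent to Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoding of $k$ items is $(\ell,s)$-\emph{unshardable} if each item can be read from $\ell$ codeword symbols, and any erasures that destroy one item destroy at least $s$. Amireddy, Dodis, Goyal, Mook, Sudan and Wichs introduced these codes as a model of censorship resistance. They proved that $s\le k-k/\ell+1$ for linear codes, and approached this bound over fields whose size grows with $\ell$.

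We show that over every fixed field $\F_q$ the linear problem is the classical rate--distance problem. A linear code of length $k$, distance $s=\Omega(k)$ and rate $R$ gives an $(O(1/R),s)$-unshardable code. Conversely, a linear $(\ell,s)$-unshardable code of any blocklength gives a code of length $k$, distance $s$ and rate $\Omega_q(1/\ell)-o(1)$. Hence the best locality for $s=(1-1/q-\eps)k$ is $\eps^{-2}$, up to a factor $O_q(\log(1/\eps))$, and at $s=(1-1/q)k$ it jumps to order $k/\log k$.

The converse rests on a structure theorem for arbitrary linear codes: dimension $k$ and relative distance $\delta$ force $\delta\cdot2^{\Omega_q(\delta k)}$ codewords whose pairwise differences are all minimal codewords. We also approach the limit $1-1/q$ at every rate, and with local decoding under errors, without extending the field.
\end{abstract}

\section{Introduction}\label{sec:intro}

A server that holds encoded data may want to erase one item and keep serving the rest. Amireddy, Dodis, Goyal, Mook, Sudan and Wichs~\cite{ADGMSW} asked whether the encoding can prevent this while every item stays cheap to read. For an encoding $G:\F_q^k\to\F_q^n$, say that $T\subseteq[n]$ \emph{determines} $i\in[k]$ if $m_i$ is a function of $G(m)|_T$.

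\begin{definition}[Unshardable codes~\cite{ADGMSW}]
The code $G$ has \emph{locality} $\ell$ if each index is determined by some set of size at most $\ell$. It is \emph{$s$-unshardable} if every $T\subseteq[n]$ leaves either no index or at least $s$ indices undetermined. It is \emph{$(\ell,s)$-unshardable} if it has both properties.
\end{definition}

The basic question is how small $\ell$ can be for a given $s$. As in~\cite{ADGMSW}, we study it for linear $G$, where an undetermined item is completely hidden.

\paragraph{Large Fields.} The only limitation shown in~\cite{ADGMSW} is $s\le k-k/\ell+1$. That work essentially matches it, non-explicitly, over fields of size $\ell^{O(k)}$. Its main construction is explicit and has $s=(1-\eps)k$ and $\ell=O(1/\eps)$, over fields of size $2^{O(1/\eps)}$.

\paragraph{Fixed Fields.} Much less was known once the field is fixed. Over $\F_2$, \cite[Theorem 6.10]{ADGMSW} gives a non-explicit code in which $s/k$ is a small unspecified constant. On the other side, nothing ruled out $s=0.99k$ with locality $100$.

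\paragraph{Challenges.} An unshardable code encodes all of $\F_q^k$, so its messages have no distance. The definition only constrains messages whose encodings are \emph{minimal} codewords, and it only asks that they have large weight. Many vectors of large weight can coexist, so this alone gives no packing bound. We need many minimal codewords whose \emph{differences} are again minimal, and we must find them in a code about which we know almost nothing.

\subsection{Our Results}

Write $\theta=1-1/q$. Let $A_q(k,s)$ be the largest size of a subset of $\F_q^k$ with pairwise Hamming distances at least $s$. Our main theorem identifies unshardability with distance, and locality with the reciprocal of the rate.

\begin{theorem}[Equivalence]\label{thm:main}
For every prime power $q$ there is $c_q>0$ such that the following hold for all integers $k,\ell\ge1$ and all $0<s\le k$.
\begin{enumerate}
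\item From a linear code over $\F_q$ of length $k$, dimension at least $2\lceil k/\ell\rceil$ and distance at least $s$, one can compute in polynomial time a linear $(\ell,s)$-unshardable code $G:\F_q^k\to\F_q^{\ell k}$.
\item If a linear $(\ell,s)$-unshardable code $G:\F_q^k\to\F_q^n$ exists for some $n$, then
\[
A_q(k,s)\ \ge\ \frac{s}{\ell k}\cdot 2^{c_q s/\ell}.
\]
\end{enumerate}
\end{theorem}

Every upper bound on the size of codes is therefore a lower bound on locality. Let $\ell_q(k,s)$ be the least locality of a linear $s$-unshardable encoding of $\F_q^k$.

\begin{corollary}[Optimal locality]\label{cor:numbers}
Fix $q$.
\begin{enumerate}
\item For every $0<\eps\le\theta/2$ and all sufficiently large $k$,
\[
\Omega_q\Big(\frac1{\eps^2\log(1/\eps)}\Big)\ \le\ \ell_q\big(k,(\theta-\eps)k\big)\ \le\ O_q\Big(\frac1{\eps^2}\Big).
\]
For $q=2$, an explicit infinite family achieves locality $\eps^{-2-o(1)}$.
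\item We have $\ell_q(k,\theta k)=\Omega_q(k/\log k)$. This is tight when $k$ is a power of $q$.
\end{enumerate}
\end{corollary}

Thus, at any locality $o(k/\log k)$, a binary code cannot force a censor to destroy half of the data, and forcing a $1-\eps$ fraction requires $q>1/\eps$. The logarithm in the first item is the gap between the Gilbert--Varshamov and linear programming bounds. By Theorem~\ref{thm:main}, locality $o(\eps^{-2})$ would give codes beating the former, and a lower bound of $\omega(\eps^{-2}/\log(1/\eps))$ would improve the latter for linear codes.

The main work is in a theorem that does not mention unshardability. A nonzero codeword $z$ is \emph{minimal} if the only codewords supported inside $\supp z$ are its scalar multiples.

\begin{theorem}[Minimal differences]\label{thm:clique-intro}
Every linear code over $\F_q$ of dimension $k$ and relative distance at least $\delta>0$ contains at least $\delta\cdot 2^{c_q\delta k}$ codewords such that the difference of any two of them is minimal.
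\end{theorem}

The order $\delta k$ of the exponent is optimal. A direct sum of $b$ copies of a good code has $\delta=\Theta(1/b)$, and there any such set lies in a coset of one summand, so it has size at most $q^{k/b}$.

The construction in Theorem~\ref{thm:main} has rate $1/\ell$. We can get any rate for one more logarithm, and we can tolerate errors. Following~\cite{ADGMSW}, call a code \emph{$(\rho,Q,s)$-unshardable} if it is $s$-unshardable and is a $(\rho,Q)$-locally decodable code (LDC).

\begin{theorem}[High rate and errors]\label{thm:rate}
For every $q$, $R<1$ and $0<\eps\le\theta/2$, there is an infinite family of linear $(\ell,(\theta-\eps)k)$-unshardable codes over $\F_q$ of rate at least $R$, with $\ell=O_{q,R}(\eps^{-2}\log(1/\eps))$. There is an explicit such family with $\ell=O_{q,R}(\eps^{-4})$.

For either value of $\ell$, a linear $(\rho,Q)$-LDC over $\F_q$ of rate $R'$ and sufficiently large message length yields a linear $(\rho/\ell,\,O(Q\ell\log\ell),\,(\theta-\eps)k)$-unshardable code over $\F_q$ of rate at least $RR'$.
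\end{theorem}

This applies to the high-rate binary LDCs of~\cite{KMRS} and to the recent three-query binary linear LDCs of~\cite{BPP}.

Finally, a censor might only try to make one item expensive. Let $\cost_T(i)$ be the least size of a subset of $T$ that determines $i$, or $\infty$ if there is none. By~\cite[Theorem 7.2]{ADGMSW}, in a code of locality $\ell$ the censor can always push some cost above $\ell$ while doing so for at most $\ell$ items. We observe that a subpolynomial slack removes this obstacle, at all cost levels at once.

\begin{theorem}[Local-local unshardability with slack]\label{thm:slack}
For every $R<1$ and $0<\eps\le1/4$, there is an explicit infinite family of binary linear codes of rate at least $R$ and constant locality with the following property, where $\Gamma=2^{O(\sqrt{\log k\log\log k})}$. For every $T$ and every $c\ge1$, if some index has $\cost_T(i)>\Gamma c$, then at least $(1/2-\eps)k$ indices have $\cost_T(i)>c$.
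\end{theorem}

\begin{remark}
Our $c_q$ is very small, and the code obtained in the second part of Theorem~\ref{thm:main} need not be linear. We do not improve the query complexity of LDCs, which we use as black boxes.
\end{remark}

\paragraph{Related Work.} For minimal codewords in general, see Ashikhmin and Barg~\cite{AB}. In a binary code, two codewords have a minimal difference exactly when they are adjacent in the convex hull of the code~\cite{BG}. Theorem~\ref{thm:clique-intro} thus gives an exponential clique in the graph of this polytope for every good code. The closest results we know are the theorem of Geelen and Whittle~\cite{GW} on complete-graph minors in dense matroids over $\F_q$, and the work of Nelson and van Zwam~\cite{NvZ} on minors of good codes. A $K_r$-minor supplies about $2^r$ codewords with minimal differences. Those results treat $r$ as a constant, whereas a bound on the rate needs $2^{\Omega(k)}$ codewords.

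\subsection{Technical Overview}

\begin{itemize}
\item \textbf{Idea 1: Split the message space into good codes.} Write $\F_q^k=E_1\oplus\dots\oplus E_\ell$, where each $E_j$ has distance $s$, and store the components of the message separately. Each item is a sum of $\ell$ symbols, and ambiguity in one component affects $s$ items. The extension-field construction of~\cite{ADGMSW} has a similar direct sum behind it, visible when its symbols are written out in bits.

\item \textbf{Idea 2: Shorten until many codewords are nearly shortest.} For the converse, weight each coordinate by how often it is read. The code then has relative distance at least $\delta=s/(\ell k)$. If it has few words of near-minimum weight, a cheap shortening removes them and raises the distance by a constant factor. This cannot continue forever, so some shortening has $2^{\Omega(\delta k)}$ such words.

\item \textbf{Idea 3: Non-minimal differences force concentration.} If $x-y$ is not minimal, its support contains a nonzero codeword that is lighter than $y$ outside $\supp x$, by the factor $\theta$. Suppose a large family has no large subset with minimal differences. Fixing $x$ and varying $y$ then produces a new large family that is more concentrated on a fixed set of coordinates. Repeating this, we concentrate a large family on a set lighter than the minimum distance, which is absurd. The delicate point is that different $y$ may produce the same new word.
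\end{itemize}

\paragraph{Organization.} Section~\ref{sec:prelims} collects standard facts. Section~\ref{sec:char} reduces Theorem~\ref{thm:main} to the structure theorem, which is proved in Section~\ref{sec:clique}. Sections~\ref{sec:rate} and~\ref{sec:slack} prove Theorems~\ref{thm:rate} and~\ref{thm:slack}.

\section{Preliminaries}\label{sec:prelims}

Encodings are injective linear maps. We write $|m|$ for Hamming weight and $\overline X$ for the complement of a set of coordinates. By linearity, $T$ fails to determine $i$ exactly when some $m$ has $G(m)|_T=0$ and $m_i\ne0$. Otherwise $m_i$ is a fixed linear combination of the symbols in $T$.

The support of a nonzero codeword always contains that of a minimal one. Indeed, take a nonzero codeword with smallest support inside it. If this word were not minimal, subtracting a multiple of another codeword would shrink its support.

\subsection{Bounds on Codes}

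\begin{fact}\label{fact:bounds}
Fix $q$ and let $0<\eps\le\theta/2$.
\begin{enumerate}
\item (Gilbert--Varshamov; see~\cite{GRS}.) There is $C_q$ such that for all $t\ge1$ and $k\ge C_qt/\eps^2$, some linear code has length $k$, dimension $t$ and distance at least $(\theta-\eps)k$.
\item (Plotkin; see~\cite{GRS}.) $A_q(k,\theta k)\le2qk$.
\item (Linear programming~\cite{MRRW,Aal}.) For large $k$, $\log A_q(k,(\theta-\eps)k)\le O_q(\eps^2\log(1/\eps))\cdot k$.
\item (Ta-Shma~\cite{TS}.) There is an explicit infinite family of binary linear codes of relative distance $1/2-\eps$ and rate $\Omega(\eps^{2+o(1)})$.
\item (Concatenation; see~\cite{GRS}.) For every $R<1$ there is $\delta>0$ such that explicit linear codes over $\F_q$ of rate at least $R$ and relative distance at least $\delta$ exist at all large lengths.
\end{enumerate}
\end{fact}

\subsection{Local Decoding}

A code is a \emph{$(\rho,Q)$-LDC} if a randomized algorithm recovers any requested message symbol with probability $3/4$, using $Q$ queries to a word within relative distance $\rho$ of the codeword. It is \emph{$(\rho,Q)$-locally correctable} if the same holds for codeword symbols.

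\begin{theorem}[{\cite[Theorem 1.1]{KMRS}}]\label{thm:kmrs}
For every $R<1$ there are $\delta>0$ and an explicit infinite family of binary linear codes of rate at least $R$ and relative distance at least $\delta$ that are $(\delta,2^{O(\sqrt{\log n\log\log n})})$-locally correctable, where $n$ is the length.
\end{theorem}

\subsection{Graphs and Matrices}

\begin{fact}\label{fact:graphs}
(Tur\'an.) A directed graph on $N$ vertices with out-degrees at most $D$ has at least $N/(2D+1)$ vertices that span no arc. (Erd\H{o}s--Szekeres.) A graph with no clique of size $M+1$ and no independent set of size $r+1$ has at most $\binom{M+r}{r}\le(M+1)^r$ vertices.
\end{fact}

\begin{fact}[{\cite[Claim 4.6]{ADGMSW}}]\label{fact:diag}
For every $B_0\in\F_q^{k\times k}$, one can find in polynomial time a diagonal $0/1$ matrix $\Lambda$ such that $B_0+\Lambda$ is invertible.
\end{fact}

To see this, choose the diagonal entries in order and keep each leading principal minor nonzero.

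\section{Characterizing Unshardability}\label{sec:char}

We start with an exact form of the sufficient condition in~\cite[Proposition 3.1]{ADGMSW}.

\begin{proposition}\label{prop:char}
A linear code $G$ is $s$-unshardable if and only if $|m|\ge s$ whenever $G(m)$ is minimal.
\end{proposition}

\begin{proof}
Let $G(m)$ be minimal and let $T$ be its set of zeros. The messages whose encodings vanish on $T$ are the multiples of $m$. So $T$ leaves exactly $|m|$ indices undetermined, which proves necessity. Conversely, if some $T$ leaves an index undetermined, then a nonzero codeword vanishes on $T$. Hence a minimal codeword $G(m)$ vanishes on $T$, and all of $\supp m$ is undetermined.
\end{proof}

\subsection{From Distance to Unshardability}

\begin{lemma}\label{lem:sum}
Let $\F_q^k=E_1\oplus\dots\oplus E_b$, where all nonzero vectors in each $E_j$ have weight at least $s$. For any injective linear maps $G_j$ on $E_j$, the code $G(v_1+\dots+v_b)=(G_1(v_1),\dots,G_b(v_b))$ is $s$-unshardable.
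\end{lemma}

\begin{proof}
Replacing one block of a codeword by zeros gives a codeword. So a minimal codeword has exactly one nonzero block, and its message is a nonzero vector in some $E_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $E$ be the given code. Partition $[k]$ into sets $I_1,\dots,I_\ell$ of size at most $\lceil k/\ell\rceil$. The words of $E$ that vanish on $I_j$ form a space of dimension at least $|I_j|$. Choose independent vectors $(e_i)_{i\in I_j}$ in it. Let $B_0$ have rows $e_1,\dots,e_k$, and take $\Lambda$ from Fact~\ref{fact:diag}.

Let $E_j$ be the span of the rows of $B_0+\Lambda$ indexed by $I_j$. Then $\F_q^k=\bigoplus_jE_j$. Outside $I_j$, a nonzero vector of $E_j$ agrees with a nonzero word of $E$ that vanishes on $I_j$, so its weight is at least $s$. Apply Lemma~\ref{lem:sum} with $G_j(v)=v$. The locality is $\ell$, because $m_i=\sum_j(v_j)_i$.
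\end{proof}

\begin{remark}
For $q>k$, split $\{0,\dots,k-1\}$ into $\ell$ intervals of length at most $\lceil k/\ell\rceil$. Let $E_j$ consist of the polynomials with exponents in the $j$th interval, evaluated at $k$ fixed distinct nonzero points. Lemma~\ref{lem:sum} gives an explicit $(\ell,k-\lceil k/\ell\rceil+1)$-unshardable code, which meets the bound of~\cite{ADGMSW} exactly. In our correspondence, that bound is the Singleton bound.
\end{remark}

\subsection{From Unshardability to Distance}

A \emph{weighted code} is a nonzero linear space $C\subseteq\F_q^n$ with a probability distribution $\omega$ on $[n]$, such that $\|z\|:=\omega(\supp z)$ is positive for all nonzero $z\in C$. Let $d(C)$ be the least such value. A \emph{clique} is a subset of $C$ in which the difference of any two distinct words is minimal. Let $M(C)$ be the largest size of a clique. Note that $M(C)\ge2$.

Theorem~\ref{thm:clique-intro} is the case of uniform $\omega$ in the following statement, proved in Section~\ref{sec:clique}.

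\begin{theorem}\label{thm:clique}
If $C$ is a weighted code over $\F_q$ of dimension $k$ and $d(C)\ge\delta>0$, then $M(C)\ge\delta\cdot2^{c_q\delta k}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $C$ be the image of $G$. Fix sets $D_i$ of size at most $\ell$ that determine $i$, and let $\omega(j)$ be proportional to $|\{i:j\in D_i\}|$. If $m_i\ne0$, then $D_i$ meets $\supp G(m)$. Hence $\|G(m)\|\ge|m|/(\ell k)$.

By Proposition~\ref{prop:char}, every minimal codeword $z$ has $\|z\|\ge\delta:=s/(\ell k)$. The same then holds for every nonzero codeword. Theorem~\ref{thm:clique} gives a clique of size at least $\delta\cdot2^{c_qs/\ell}$. If $G(m)$ and $G(m')$ are distinct words in it, then $G(m-m')$ is minimal, so $|m-m'|\ge s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:numbers}]
The upper bounds in the first item follow from Theorem~\ref{thm:main}(1) and Fact~\ref{fact:bounds}(1) and (4). Now put $s=(\theta-\eps)k\ge k/4$ and $\ell=\ell_q(k,s)=O_q(\eps^{-2})$. For large $k$, Theorem~\ref{thm:main}(2) and Fact~\ref{fact:bounds}(3) give
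\[
\frac{c_qk}{4\ell}\le\log_2A_q(k,s)+\log_2(4\ell)\le O_q(\eps^2\log(1/\eps))\cdot k.
\]
For the second item, we may assume $\ell=\ell_q(k,\theta k)\le k$. The Plotkin bound then gives $c_q\theta k/\ell\le\log_2(4qk^2)$. For tightness when $k=q^r$, apply Theorem~\ref{thm:main}(1) to the code of affine functions on $\F_q^r$, which has dimension $r+1$ and distance $\theta k$.
\end{proof}

\section{Codewords with Minimal Differences}\label{sec:clique}

Fix $q$ and let $\eta=1/(3q)$. Call a nonzero word $z$ of a weighted code $C$ \emph{light} if $\|z\|\le(1+\eta)d(C)$. A \emph{shortening} of $C$ is a subcode $C_T=\{z\in C:z|_T=0\}$, with the same $\omega$. We need two statements about light words.

\begin{lemma}[Many light words]\label{lem:many}
Let $C$ have dimension $k$ and $d(C)\ge\delta$. Some nonzero shortening of $C$ has $N$ light words, where $\ln N\ge\eta\delta k/2-1$.
\end{lemma}

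\begin{proposition}[Light words force a clique]\label{prop:few}
There is $K=K(q)\ge1$ such that every weighted code $C$ with $N$ light words satisfies $d(C)\cdot N\le M(C)^K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Take $C_T$ from Lemma~\ref{lem:many}. A minimal word of $C_T$ is minimal in $C$, so $M(C_T)\le M:=M(C)$. Also $d(C_T)\ge\delta$. By Proposition~\ref{prop:few} and $e\le M^2$, we get $\delta e^{\eta\delta k/2}\le M^{K+2}$. Since $\delta\le1$, the theorem follows with $c_q=\eta/(2K+4)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Let $N\ge1$ be the largest number of light words in a nonzero shortening. Consider such a shortening, with minimum weight $d$. For any set of its nonzero words, averaging over $\omega$ gives a coordinate at which at least a $d$ fraction of them are nonzero. Choosing coordinates greedily, we find at most $\lfloor(\ln N)/d\rfloor+1\le(\ln N+1)/d$ coordinates that meet the supports of all its light words. After shortening on them, either the code is zero or its minimum weight exceeds $(1+\eta)d$.

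Start from $C$ and repeat. Weights are at most $1$, so we reach the zero code. This requires at least $k$ coordinates in total, and therefore
\[
k\le\sum_{j\ge0}\frac{\ln N+1}{\delta(1+\eta)^j}\le\frac{2(\ln N+1)}{\eta\delta}.\qedhere
\]
\end{proof}

The rest of the section proves Proposition~\ref{prop:few}. Write $d=d(C)$, $M=M(C)$ and $\|z\|_U=\omega(U\cap\supp z)$. We count the codewords that are concentrated on a small set of coordinates.

\begin{definition}[Tame pairs]
For $a,b>0$, let
\[
F(a,b)=\max_{X:\ \omega(X)\le ad}\ \big|\{z\in C:\|z\|_{\overline X}\le bd\}\big|.
\]
The pair $(a,b)$ is \emph{tame} if there is $K=K(q,a,b)$ such that $F(a,b)\le M^K$ for every weighted code over $\F_q$.
\end{definition}

Decreasing $a$ or $b$ preserves tameness. If $a+b<1$, then only the zero word is counted, so $(a,b)$ is tame. We will extend this first to all $a$ and then to all $b<1$.

\subsection{Two Tools}

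The first tool is the standard averaging argument for minimal codewords (compare~\cite{AB}).

\begin{lemma}[Reduction]\label{lem:reduce}
Let $v\in C$ be nonzero and not minimal, and let $U\subseteq[n]$. There is a nonzero $z\in C$ with $\supp z\subseteq\supp v$ and $\|z\|_U\le\theta\|v\|_U$.
\end{lemma}

\begin{proof}
Take a codeword $v'$ supported inside $\supp v$ that is not a multiple of $v$. For uniform $\lambda\in\F_q$, the word $v'+\lambda v$ is always nonzero, and it vanishes at each coordinate of $\supp v$ with probability $1/q$.
\end{proof}

The second tool forbids a short list of outcomes of this reduction, at a cost polynomial in the length of the list.

\begin{lemma}[Pinning]\label{lem:pin}
Let $a,\tau>0$, $L\ge1$, $\omega(X)\le ad$ and $\cF\subseteq C$. For each $x\in\cF$, let $B(x)$ be a set of at most $L$ codewords $z$, each with $\|z\|_X\ge\tau d$. Then there is $\cG\subseteq\cF$ with $|\cF|\le(2L)^K|\cG|$, where $K=K(q,a,\tau)$, such that
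\[
\supp z\not\subseteq\supp(x-y)\qquad\text{for all }x,y\in\cG\text{ and }z\in B(x).
\]
\end{lemma}

\begin{proof}
If $\omega(X)=0$, then all $B(x)$ are empty and we take $\cG=\cF$. Otherwise let $T$ consist of $t=\lceil(a/\tau)\ln(2L)\rceil$ independent samples from $\omega$ conditioned on $X$. A given $z\in B(x)$ vanishes on $T$ with probability at most $e^{-t\tau/a}\le1/(2L)$. So for some $T$, at least half of the $x\in\cF$ have no word of $B(x)$ vanishing on $T$.

Among these $x$, let $\cG$ be a largest class with a common restriction to $T$. Then $|\cF|\le2q^t|\cG|\le(2L)^K|\cG|$. For $x,y\in\cG$, the word $x-y$ vanishes on $T$, while no word of $B(x)$ does.
\end{proof}

\subsection{Enlarging the Set of Coordinates}

\begin{lemma}\label{lem:alla}
For every $a>0$ there is $b>0$ such that $(a,b)$ is tame.
\end{lemma}

\begin{proof}
Let $\gamma=1-1/(2q)$ and $\kappa_j=\prod_{1\le i<j}(1-\gamma^i)$. Thus $\kappa_0=\kappa_1=1$, and $\kappa_j$ decreases to a limit $\kappa>0$ that depends only on $q$. The lemma holds for $a\le1/2$. It therefore suffices to prove it for $a$, assuming that $((1-\kappa)a,\beta)$ is tame for some $0<\beta\le1$.

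Choose $J\ge1$ with $\gamma^Ja\le\beta/2$, and put $b=2^{-J}\beta/2$. Fix a weighted code and a set $X$ with $\omega(X)\le ad$. For $0\le j\le J$ and $U\subseteq X$, define
\[
\cF_j(U)=\big\{z\in C:\ \|z\|_{\overline X}\le2^jbd,\ \ \|z\|_U\le\gamma^j\omega(U)\big\}.
\]
Let $N_j$ be the maximum of $|\cF_j(U)|$ over all $U\subseteq X$ with $\omega(U)\ge\kappa_j\omega(X)$. The second condition is vacuous for $j=0$, so our goal is to bound $N_0$.

For $j=J$, the set $X\setminus U$ has weight at most $(1-\kappa)ad$. Outside this set, each word of $\cF_J(U)$ has weight at most $2^Jbd+\gamma^Jad\le\beta d$. Hence $N_J\le F((1-\kappa)a,\beta)$. We claim that for $0\le j<J$,
\begin{equation}\label{eq:step}
N_j\le(2N_{j+1})^{K}(M+1)^{2q},\qquad K=K(q,a).
\end{equation}
Since $J$ does not depend on the code and $M\ge2$, this proves the lemma.

Let $\cF=\cF_j(U)$ attain $N_j$. For $x\in\cF$, put $U_x=U$ if $j=0$, and $U_x=U\setminus\supp x$ if $j\ge1$. In both cases $\omega(U_x)\ge\kappa_{j+1}\omega(X)$. So $B(x)=\cF_{j+1}(U_x)\setminus\{0\}$ has at most $N_{j+1}$ words. Each of them has weight at most $d/2$ outside $X$, and hence at least $d/2$ inside $X$. Let $\cG$ be given by Lemma~\ref{lem:pin} with $\tau=1/2$. It remains to show that $|\cG|\le(M+1)^{2q}$.

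Call an ordered pair of distinct words $x,y\in\cG$ \emph{close} if
\[
\|x-y\|_{U_x}\le\Big(1+\frac1{2q}\Big)\gamma^j\,\omega(U_x).
\]
The difference of a close pair is minimal. Otherwise, since $\theta(1+1/(2q))\le\gamma$ and $\|x-y\|_{\overline X}\le2^{j+1}bd$, Lemma~\ref{lem:reduce} would give a word of $B(x)$ supported inside $\supp(x-y)$.

Next, any $r=2q+1$ words of $\cG$ include a close pair. This is clear if $j=0$ or $\omega(U)=0$. In the remaining case we count as in the Johnson bound. Let $n_i$ be the number of the $r$ words that are nonzero at $i$. Let $\pi\le\gamma^j$ be the mean of $n_i/r$ under $\omega$ conditioned on $U$. As $x$ vanishes on $U_x$, summing over ordered pairs and using concavity gives
\[
\sum_{x\ne y}\|x-y\|_{U_x}=\sum_{i\in U}\omega(i)\,n_i(r-n_i)\le r^2\pi(1-\pi)\,\omega(U)=\frac{r\pi}{r-1}\sum_{x\ne y}\omega(U_x).
\]
Since $r/(r-1)=1+1/(2q)$, some pair is close.

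So the graph on $\cG$ that joins words with a minimal difference has no independent set of size $2q+1$. It has no clique of size $M+1$ either. Fact~\ref{fact:graphs} now gives~\eqref{eq:step}.
\end{proof}

\subsection{Enlarging the Outside Weight}

\begin{lemma}\label{lem:allb}
Every pair $(a,b)$ with $b<1$ is tame.
\end{lemma}

\begin{proof}
Put $\tau=b(1-b)/q$. Then $2\tau\le1-b$ and $\theta b\le b-\tau$. We first show that
\begin{equation}\label{eq:imp}
(a+b,\,b-\tau)\text{ is tame}\quad\Longrightarrow\quad(a,b)\text{ is tame}.
\end{equation}
Let $L=F(a+b,b-\tau)$. Fix $X$ with $\omega(X)\le ad$, and let $\cF=\{x\in C:\|x\|_{\overline X}\le bd\}$. For $x\in\cF$, let $Y_x$ be the complement of $X\cup\supp x$, and let
\[
Z(x)=\{z\in C\setminus\{0\}:\ \|z\|_{Y_x}\le(b-\tau)d\}.
\]
Since $\omega(X\cup\supp x)\le(a+b)d$, we have $|Z(x)|\le L$. Apply Lemma~\ref{lem:pin} to the sets $B(x)=\{z\in Z(x):\|z\|_X\ge\tau d\}$, and let $\cG$ be the result.

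Fix $x\in\cG$. We bound the number of $y\in\cG\setminus\{x\}$ for which $x-y$ is not minimal. For such a $y$ we have $\|x-y\|_{Y_x}\le bd$. So Lemma~\ref{lem:reduce} gives $z\in Z(x)$ supported inside $\supp(x-y)$. By the choice of $\cG$, this word has $\|z\|_X<\tau d$. Its total weight is at least $d$, and at most $bd$ of it lies in $\supp x\setminus X$. Therefore $S=Y_x\cap\supp z$ satisfies
\[
\tau d\le(1-b-\tau)d\le\omega(S)\le bd.
\]
As $x$ vanishes on $S$, we have $S\subseteq\supp y\setminus X$. Thus $y$ has weight at most $(b-\tau)d$ outside $X\cup S$. The set $S$ depends only on $x$ and $z$, so each $z$ accounts for at most $L$ words $y$. In total there are at most $L^2$ such $y$.

By Fact~\ref{fact:graphs}, $\cG$ contains a clique of size at least $|\cG|/(2L^2+1)$. Hence $|\cF|\le(2L)^K(2L^2+1)M$, which proves~\eqref{eq:imp}.

Now start from $(a_0,b_0)=(a,b)$, and set $a_{j+1}=a_j+b_j$ and $b_{j+1}=b_j-b_j(1-b_j)/q$. Then $0<b_j\le(1-(1-b)/q)^j$, so every $a_j$ is at most $a^*=a+q/(1-b)$. By Lemma~\ref{lem:alla}, some pair $(a^*,\beta)$ is tame. Therefore $(a_j,b_j)$ is tame for large $j$. Applying~\eqref{eq:imp} $j$ times finishes the proof.
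\end{proof}

\subsection{Crossing the Minimum Distance}

One more step takes us slightly past $b=1$. There is a new obstruction here: if $x$ and $y$ have disjoint supports, the reduction of $x-y$ may simply return $x$. We exclude this by fixing one coordinate, which costs the factor $d$ in the statement.

\begin{proof}[Proof of Proposition~\ref{prop:few}]
By averaging over $\omega$, some coordinate $i$ is nonzero in at least $dN$ light words. So there is a set $\cF$ of at least $dN/q$ light words with the same nonzero value at $i$. Let $L=F(2,1-\eta)$. We will use that $\theta(1+\eta)\le1-2\eta$.

Fix $x\in\cF$, and let $y\in\cF\setminus\{x\}$ be such that $x-y$ is not minimal. Lemma~\ref{lem:reduce} gives a nonzero $z$ supported inside $\supp(x-y)$ for which $S=\supp z\setminus\supp x$ has
\[
\omega(S)\le\theta\|y\|\le(1-2\eta)d.
\]
Since $\|x\|\le2d$, there are at most $L$ possibilities for $z$.

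We have $z_i=0$ and $x_i\ne0$, so $z+\lambda x\ne0$ for every $\lambda\in\F_q$. Averaging its weight over $\lambda$ gives $d\le\theta\|x\|+\omega(S)$, and so $\omega(S)\ge2\eta d$. As $S\subseteq\supp y$, we get $\|y\|_{\overline S}\le(1-\eta)d$. Each $z$ therefore accounts for at most $L$ words $y$.

Thus each $x\in\cF$ has a non-minimal difference with at most $L^2$ other words of $\cF$. By Fact~\ref{fact:graphs}, $dN/q\le(2L^2+1)M$. By Lemma~\ref{lem:allb}, $L$ is at most a power of $M$ whose exponent depends only on $q$. Since $M\ge2$, the proposition follows.
\end{proof}

\section{High Rate and Local Decodability Under Errors}\label{sec:rate}

To raise the rate, we store each component in a compressed form from which its coordinates can still be computed locally. Let $A:\F_q^h\to\F_q^{n_0}$ be a code of rate at least $R$ and relative distance at least $\delta=\delta(q,R)$, from Fact~\ref{fact:bounds}(5). We take it to be systematic.

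\begin{definition}[Sparse lift]
Let $b\ge2/\eps$ be an integer and let $k=bh$. A \emph{$(t,b)$-lift} of $A$ is a linear map $S:\F_q^{n_0}\to\F_q^k$ such that each output depends on at most $t$ inputs, and $|S(A(w))|\ge(\theta-\eps/2)k$ for every $w\ne0$.
\end{definition}

\begin{lemma}\label{lem:lift}
There is a lift with $t=O(\log(1/\eps))$ and $b=O(\eps^{-2})$. There is an explicit lift with $t=O(1/\eps)$ and $b=O(\eps^{-3})$. The constants depend on $q$, $R$ and $\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Take a lift $S$. Split $[k]$ into blocks $I_1,\dots,I_b$ of size $h$, and write $w=(w_1,\dots,w_b)\in\F_q^k$ accordingly. By Fact~\ref{fact:diag}, there is a diagonal $\Lambda$ for which
\begin{equation}\label{eq:message}
m=\sum_{j=1}^bS(A(w_j))+\Lambda w
\end{equation}
is an invertible function of $w$. Define $G(m)=(A(w_1),\dots,A(w_b))$. Its rate is that of $A$. Since $A$ is systematic, its locality is $\ell=bt+1$.

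Let $E_j$ be the image under~\eqref{eq:message} of the vectors supported on $I_j$. For such vectors, $\Lambda w$ is also supported on $I_j$. So nonzero vectors in $E_j$ have weight at least $(\theta-\eps/2)k-h\ge(\theta-\eps)k$. Lemma~\ref{lem:sum} gives the claimed unshardability.

Given a $(\rho,Q)$-LDC $H$, choose $n_0$ to be its message length and store $(H(A(w_1)),\dots,H(A(w_b)))$. Lemma~\ref{lem:sum} still applies, and the rate is at least $RR'$. As $b\le\ell$, a $\rho/\ell$ fraction of errors corrupts at most a $\rho$ fraction of each block. To find $m_i$, recover each of the at most $\ell$ required symbols by a majority vote over $O(\log\ell)$ runs of the decoder of $H$. A union bound gives success probability at least $3/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
For the first lift, let $t=\lceil\delta^{-1}\ln(4/\eps)\rceil$. Choose each output independently, as a combination of $t$ uniformly random inputs with uniformly random coefficients. For a fixed $w\ne0$, an output is nonzero with probability at least $\theta(1-(1-\delta)^t)\ge\theta-\eps/4$. By Hoeffding's inequality, the weight condition fails for $w$ with probability at most $e^{-\eps^2k/8}$. A union bound over the $q^h$ vectors succeeds once $b>8\eps^{-2}\ln q$.

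The second lift is the expander construction of Alon, Bruck, Naor, Naor and Roth~\cite{ABNNR}. Take sets $N_1,\dots,N_{n_0}\subseteq[n_0]$ of size at most $t=O(1/(\delta\eps))$, such that each set of size at least $\delta n_0$ is disjoint from at most $\eps n_0/8$ of them. By the expander mixing lemma, the neighborhoods in a bipartite Ramanujan multigraph have this property. Such graphs can be constructed for all sizes~\cite{MSS,Coh}. By Fact~\ref{fact:bounds}(1), fix an inner linear code of dimension $t$, length $u=O_q(t/\eps^2)$ with $u\ge8/\eps$, and relative distance at least $\theta-\eps/8$.

For each $v\in[n_0]$, the map $S$ outputs a \emph{group} of $u$ symbols: the inner encoding of the inputs in $N_v$, padded with zeros to length $t$. Put $b=\lceil n_0u/h\rceil\ge8/\eps$, and append fewer than $h$ zeros to reach length $k=bh$. Then $n_0u\ge(1-\eps/8)k$. For $w\ne0$, all but an $\eps/8$ fraction of the groups are nonzero, so
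\[
|S(A(w))|\ge(1-\eps/8)^2(\theta-\eps/8)k\ge(\theta-\eps/2)k.\qedhere
\]
\end{proof}

\section{Local-Local Unshardability with Slack}\label{sec:slack}

\begin{proof}[Proof of Theorem~\ref{thm:slack}]
Let $A$ be the code of Theorem~\ref{thm:kmrs} in systematic form, with query complexity $Q$. Let $G$ be the code defined by~\eqref{eq:message} using the explicit lift.

We first note that if fewer than $\delta n_0$ symbols of $A$ are erased, then each symbol is a linear combination of at most $Q$ remaining ones. Suppose not, and run the corrector on a uniform codeword whose erased symbols are set to zero. Given any view of the corrector, the requested bit is uniform. So it succeeds with probability $1/2$, a contradiction.

Fix $T$ and $c$, and call $i$ \emph{cheap} if $\cost_T(i)\le c$. Suppose that at least $(1/2+\eps)k$ indices are cheap. It suffices to show that every index has cost at most $(bt+1)tQc$.

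Fix $j\in[b]$. If $i\notin I_j$ is cheap, write $m_i$ as a combination of at most $c$ symbols in $T$, and set $w_{j'}=0$ for all $j'\ne j$. This expresses $S(A(w_j))_i$ using at most $c$ surviving symbols of $A(w_j)$.

Call a group \emph{rich} if more than $(1/2+\eps/8)u$ of its indices are cheap and lie outside $I_j$. By the distance of the inner code, these outputs determine all inputs of the group. By linearity, $t$ of the outputs suffice. So if group $v$ is rich, each symbol of $A(w_j)$ in $N_v$ is determined by at most $tc$ symbols of $T$.

More than $\eps n_0/8$ groups are rich. Otherwise, counting $I_j$ and the padding separately, the number of cheap indices would be at most
\[
2h+\eps k/8+(1/2+\eps/8)k\le(1/2+\eps/2)k.
\]
Hence fewer than $\delta n_0$ symbols of $A(w_j)$ lie in no rich $N_v$. Treating these as erased, we find that every symbol of $A(w_j)$ is determined by at most $tQc$ symbols of $T$. This holds for every $j$, and each $m_i$ is a combination of at most $bt+1$ such symbols.
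\end{proof}

\begin{remark}
Some form of local decoding is necessary here. Suppose that a code of locality $\ell$ has the property in Theorem~\ref{thm:slack} with slack $\Gamma$, and let $D_i$ be its recovery sets. Consider the code $m\mapsto(G(m)|_{D_i})_{i\in[k]}$, which has rate at least $1/\ell$. Fewer than $(1/2-\eps)k$ erasures in it raise fewer than $(1/2-\eps)k$ costs above $\ell$. So every item stays recoverable from $\Gamma\ell$ symbols. Polylogarithmic slack at constant locality would thus give constant-rate codes with polylogarithmic local recovery from a constant fraction of erasures. We do not know whether such codes exist.
\end{remark}

\end{document}
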